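\documentclass[a4paper,12pt]{article}

\usepackage[centertags]{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\dimH}{dim_H}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{On the Rate of Convergence of Garsia Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent We give a short proof, with a smaller constant, of the
  error bound of Akiyama, Feng, Kempton and Persson for the Garsia
  entropy of a Bernoulli convolution with algebraic parameter. It uses
  the chain rule for entropy and the fact that a non-zero algebraic
  integer has norm of modulus at least one. Matrices play no part in
  it, and we recover the formulae for Garsia entropy in terms of matrix
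  products afterwards, from the same identity.
\end{abstract}

\section{Introduction}

Let $\beta>1$ and $p\in(0,1)$, and let $a_1,a_2,\ldots$ be independent
random digits, equal to $0$ with probability $p$ and to $1$ otherwise.
The Bernoulli convolution $\nu_{\beta,p}$ is the law of
$\sum_{i\geq1}a_i\beta^{-i}$. The case of most interest is
$\beta\in(1,2)$ and $p=1/2$, where the dimension of the measure is
sensitive to the arithmetic of $\beta$.

In that case Garsia \cite{Garsia63} showed that the dimension is less
than one for Pisot numbers, and Varj\'u \cite{Varju} showed that it is
one for transcendental numbers. A recent preprint of Cheng, Fang, Ma
and Zhang \cite{CFMZ} obtains dimension less than one for quartic Salem
numbers. For every algebraic $\beta$, the work of Hochman
\cite{Hochman} gives
\begin{equation}\label{eq:hochman}
  \dimH(\nu_{\beta,p})=\min\Bigl\{1,\frac{H(\beta,p)}{\log\beta}\Bigr\},
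\end{equation}
where $H(\beta,p)$ is the Garsia entropy, defined below. See
\cite{VarjuSurvey} for a survey.

Upper bounds for $H(\beta,p)$ come directly from its definition, and
lower bounds are harder to find. Breuillard and Varj\'u \cite{BV} gave
one in terms of the Mahler measure. Akiyama, Feng, Kempton and Persson
\cite{AFKP} proved an explicit rate of convergence for the limit which
defines $H(\beta,p)$, so that the dimension \eqref{eq:hochman} can be
computed to any accuracy. Further numerical lower bounds, for the
entropy or the dimension, appear in \cite{HKPS,FF}.

The proof in \cite{AFKP}, which is the only one we know, builds a
possibly infinite graph and a pair of matrices indexed by its vertices.
It then forms an auxiliary sequence from the row sums of their
products, argues that this sequence is superadditive, and compares it
with the entropy. In this article we show that the entropy itself is
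additive up to the required error. The reason is that, once the sum
of a long string of digits is known, few values remain possible for the
sum of the first $n$ of them.

\subsection{Statement of Results}

We write $\Ent$ for Shannon entropy, and set
\[
X_n:=\sum_{i=1}^n a_i\beta^{n-i},\qquad H_n:=\Ent(X_n),\qquad
H(\beta,p):=\lim_{n\to\infty}\frac{H_n}{n}.
\]
Scaling does not change entropy, so $H_n$ is also the entropy of
$\sum_{i=1}^na_i\beta^{-i}$, called $H_n(\beta,p)$ in \cite{AFKP}. If
$\beta$ is not an algebraic integer then $X_n$ determines
$a_1,\ldots,a_n$, and $H(\beta,p)=H_1$.

From now on $\beta>1$ is an algebraic integer with conjugates
$\beta=\beta^{(1)},\ldots,\beta^{(d)}$, of which $r$ lie outside the
unit circle and $l$ lie on it. Put
\[
D:=\prod_{j:\,|\beta^{(j)}|\neq1}\frac{1}{\bigl||\beta^{(j)}|-1\bigr|}.
\]

\begin{theorem}\label{thm1}
  For all $p\in(0,1)$ and $n\geq1$,
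  \[
  \frac{H_n}{n}-\frac{\log(Dn^l+1)}{n}\leq H(\beta,p)\leq\frac{H_n}{n}.
  \]
\end{theorem}

The main theorem of \cite{AFKP}, Theorem~1.1 there, is this statement
with $\log(Dn^l+1)$ replaced by the larger quantity
$\log(2^dD+1)+l\log(n+1)$. Our proof consists of Lemma~\ref{lem:count}
and Section~\ref{sec:proof}.

We also reprove Theorems~1.2 and~1.3 and Corollary~1.4 of \cite{AFKP}.
These concern non-negative matrices $M_0,M_1$ indexed by a countable
set $V$, whose definition we recall in Section~\ref{sec:matrices}.

\begin{theorem}\label{thm2}
  Let $L_n:=-\sup_{v\in V}\E\log\sum_{w\in V}
  (M_{a_1}\cdots M_{a_n})_{v,w}$. Then
  \[
  \frac{H_n}{n}-\frac{\log(2^rDn^l+1)}{n}\leq\frac{L_n}{n}\leq H(\beta,p)
  \]
  for all $n\geq1$. In particular $L_n/n$ tends to $H(\beta,p)$ from
  below.
\end{theorem}

\begin{theorem}\label{thm3}
  Suppose that $l=0$. Then $|V|\leq2^dD+1$. With $\lVert\cdot\rVert$
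  the maximal row sum, $L_n':=-\E\log\lVert M_{a_1}\cdots
  M_{a_n}\rVert$ satisfies $L_n'\leq L_n$ and $L_n'/n\to H(\beta,p)$.
  Moreover $-\frac1n\log\lVert M_{a_1}\cdots M_{a_n}\rVert\to
  H(\beta,p)$ almost surely.
\end{theorem}

The ingredients of our proof are classical. Separation by the norm is
due to Garsia \cite{Garsia62}, and is the arithmetic input of
\cite{AFKP} as well. Identities such as \eqref{eq:chain} below are
basic to the entropy theory of random walks \cite{KV}. Controlling a
conditional entropy by confining the walk to a small set is the idea of
Kaimanovich's criteria for the Poisson boundary \cite{Kaimanovich},
applied to rational affine groups by Brofferio \cite{Brofferio}.

Closer to our setting, Feng and Feng \cite{FF}, building on
\cite{FengHu}, bound the dimension from below by estimating the entropy
of the first digit given the infinite sum. In \cite[Lemma~2.1]{CFMZ}
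the norm is used to bound the entropy of a finite sum given a grid
cell, in order to estimate $H_n$ from above for quartic Salem numbers.
What we add is the observation that conditioning on a longer
\emph{finite} sum controls all expanding conjugates at once, and that
this already gives the rate of convergence.

\section{Preliminary Results}

For $x\in\mathbb Q(\beta)$, let $x^{(j)}$ be the image of $x$ under the
field embedding which sends $\beta$ to $\beta^{(j)}$. The following is
Garsia's separation argument.

\begin{lemma}\label{lem:count}
  Let $F\subset\Z[\beta]$ and $c_1,\ldots,c_d>0$. If
  $|(x-y)^{(j)}|\leq c_j$ for all $x,y\in F$ and all $j$, then
  $|F|\leq c_1\cdots c_d+1$.
\end{lemma}

\begin{proof}
  For distinct $x,y\in F$, the norm $\prod_j(x-y)^{(j)}$ is a non-zero
  integer, so $|x-y|\geq(c_2\cdots c_d)^{-1}$. Thus $F$ is a set of
  real numbers of diameter at most $c_1$ whose points are at least
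  $(c_2\cdots c_d)^{-1}$ apart.
\end{proof}

For random variables with finitely many values we use the chain rule
$\Ent(Y,Z)=\Ent(Z)+\Ent(Y\mid Z)$, where $\Ent(Y\mid Z)$ is the average
over $z$ of the entropy of $Y$ given $Z=z$. We also use that
$0\leq\Ent(Y)\leq\log|F|$ when $Y$ takes its values in $F$.

\section{Conditional Entropy and Lower Bounds for Garsia Entropy}

\subsection{The error bound}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
  Fix $n\geq1$ and $m\geq0$, with the convention $X_0=0$, and write
  \[
  S:=\beta^{-m}X_{n+m}=X_n+T,\qquad T:=\sum_{i=1}^m a_{n+i}\beta^{-i}.
  \]
  The tail $T$ is independent of $X_n$ and has entropy $H_m$. Since the
  pairs $(X_n,T)$ and $(X_n,S)$ determine each other,
  \begin{equation}\label{eq:chain}
    H_n+H_m=\Ent(X_n,S)=H_{n+m}+\Ent(X_n\mid S).
  \end{equation}
  In particular $(H_n)$ is subadditive, so the limit $H(\beta,p)$
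  exists.

  Let $F_s$ be the set of values which $X_n$ can take when $S=s$. If
  $x,y\in F_s$, then $x-y$ is a difference of two values of $X_n$, and
  it is also a difference of two values of $T$. So
  \begin{equation}\label{eq:two}
    x-y=\sum_{i=0}^{n-1}\epsilon_i\beta^{i}=\sum_{i=1}^m\delta_i\beta^{-i}
    \qquad\text{with }\epsilon_i,\delta_i\in\{-1,0,1\}.
  \end{equation}
  Apply the $j$th embedding, using the first sum if
  $|\beta^{(j)}|\leq1$ and the second if $|\beta^{(j)}|>1$. This gives
  \begin{equation}\label{eq:cj}
    |(x-y)^{(j)}|\leq c_j:=
    \begin{cases}
      \bigl||\beta^{(j)}|-1\bigr|^{-1}&\text{if }|\beta^{(j)}|\neq1,\\
      n&\text{if }|\beta^{(j)}|=1.
    \end{cases}
  \end{equation}
  By Lemma~\ref{lem:count}, $|F_s|\leq Dn^l+1$ for every $s$. Hence
  $0\leq\Ent(X_n\mid S)\leq\log(Dn^l+1)$, and \eqref{eq:chain} becomes
  \[
  H_n-\log(Dn^l+1)\leq H_{n+m}-H_m\leq H_n.
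  \]
  Sum over $m=0,n,\ldots,(k-1)n$, divide by $kn$ and let $k\to\infty$.
\end{proof}

\subsection{Products of matrices}\label{sec:matrices}

This subsection is needed only for Theorems~\ref{thm2} and~\ref{thm3}.
The matrices, the description of their row sums and the use of Jensen's
inequality to bound $L_n$ from below are taken from \cite{AFKP}. The
proof that $L_n\leq nH(\beta,p)$ is different. Let
\[
B:=\Bigl\{z\in\Z[\beta]:|z^{(j)}|\leq\frac1{|\beta^{(j)}|-1}
\text{ whenever }|\beta^{(j)}|>1\Bigr\},
\]
and let $V$ consist of those elements of $B$ which are polynomials in
$\beta$ with coefficients in $\{-1,0,1\}$. For $a\in\{0,1\}$ and
$v,w\in V$ put
\[
(M_a)_{v,w}:=\Prob(\beta v+a-b=w),
\]
where $b$ is a random digit with the same law as $a_1$. Fix $n$, let
$\mu$ be the law of $X_n$, and let $F$ be its support.

\begin{lemma}\label{lem:rows}
  For $v\in V$ and $x\in F$ let $R_v(x):=\mu\{y:\beta^nv+x-y\in B\}$.
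  Then
  \[
  \sum_{w\in V}(M_{a_1}\cdots M_{a_n})_{v,w}=R_v(X_n)
  \quad\text{and}\quad
  \sum_{x\in F}R_v(x)\leq2^rDn^l+1.
  \]
\end{lemma}

\begin{proof}
  Fix $a_1,\ldots,a_n$. The row sum is the probability, over
  independent random digits $b_1,\ldots,b_n$, that the path $z_0=v$,
  $z_k=\beta z_{k-1}+a_k-b_k$ stays in $V$. Each $z_k$ is a polynomial
  in $\beta$ with coefficients in $\{-1,0,1\}$, so this means staying
  in $B$. A path which leaves $B$ cannot return, because for $\rho>1$
  the inequality $t>1/(\rho-1)$ implies $\rho t-1>1/(\rho-1)$. So the
  condition is just $z_n\in B$, and
  $z_n=\beta^nv+X_n-\sum_ib_i\beta^{n-i}$. This proves the equality.

  Next, $\sum_xR_v(x)$ is the $\mu$-average over $y$ of the number of
  $x\in F$ with $\beta^nv+x-y\in B$. Two such $x$ differ by an element
  of $B-B$, and also by a sum of the first kind in \eqref{eq:two}.
  Lemma~\ref{lem:count} therefore applies with the $c_j$ of
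  \eqref{eq:cj}, doubled for the $r$ conjugates outside the unit
  circle.
\end{proof}

If $Y$ has law $\lambda$ with finite support $G$, and $f\geq0$, then
Jensen's inequality applied to $\E\log(f(Y)/\lambda(Y))$ gives
\begin{equation}\label{eq:jensen}
  \Ent(Y)+\E\log f(Y)\leq\log\sum_{y\in G}f(y).
\end{equation}
Here $\log0=-\infty$.

\begin{proof}[Proof of Theorem~\ref{thm2}]
  The lower bound for $L_n$ is \eqref{eq:jensen} with $Y=X_n$ and
  $f=R_v$, combined with Lemma~\ref{lem:rows}.

  For the upper bound, take $m$, $S$ and $F_s$ as in
  Section~\ref{sec:proof}. Apply \eqref{eq:jensen} to the law of $X_n$
  given $S=s$, with $f=\mu$, and average over $s$. We get
  \[
  \Ent(X_n\mid S)-H_n\leq\E\log\mu(F_S).
  \]
  By \eqref{eq:cj}, $X_n-y\in B$ for every $y\in F_S$, so
  $\mu(F_S)\leq R_0(X_n)$. Since $0\in V$, it follows from
  \eqref{eq:chain} that
  \[
  L_n\leq-\E\log R_0(X_n)\leq H_n-\Ent(X_n\mid S)=H_{n+m}-H_m.
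  \]
  Summing over $m=0,n,\ldots,(k-1)n$ as before gives
  $L_n\leq nH(\beta,p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
  As $l=0$, each $v\in V$ has $|v^{(j)}|\leq c_j$ for all $j$, so
  $|V|\leq2^dD+1$ by Lemma~\ref{lem:count}. By Lemma~\ref{lem:rows},
  $\lVert M_{a_1}\cdots M_{a_n}\rVert=f(X_n)$ with $f=\max_vR_v$. This
  gives $L_n'\leq L_n$. Using $f\leq\sum_vR_v$ in \eqref{eq:jensen}, we
  also get
  \[
  L_n'\geq H_n-\log\bigl(|V|(2^rD+1)\bigr).
  \]
  Hence $L_n'/n\to H(\beta,p)$. The last assertion now follows from the
  theorem of Furstenberg and Kesten \cite{FK}: for independent,
  identically distributed matrices $A_i$ drawn from a finite set,
  $\frac1n\log\lVert A_1\cdots A_n\rVert$ converges almost surely to
  $\lim_n\frac1n\E\log\lVert A_1\cdots A_n\rVert$.
\end{proof}

\section{Further Comments and Questions}

\begin{enumerate}
\item In the first arXiv version of \cite{AFKP}, the inequality
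  $L_n\leq nH(\beta,p)$ is deduced from superadditivity of $(L_n)$. The
  argument given there moves a supremum over rows outside an integral,
  a step which we have not been able to justify. Our proof does not
  need superadditivity. It also shows that the single row indexed by
  $0$ gives a lower bound, $-\frac1n\E\log R_0(X_n)\leq H(\beta,p)$,
  which is at least as good as $L_n/n$.
\item The proof of Theorem~\ref{thm1} works for independent digits with
  any common law on $\{0,\ldots,N\}$. Each $c_j$ is multiplied by $N$,
  so $D$ is replaced by $N^dD$.
\item When $l=0$, Theorem~\ref{thm1} says that $H_n-nH(\beta,p)$ is
  bounded. Is this difference unbounded when $\beta\in(1,2)$ is a Salem
  number?
\end{enumerate}

\end{document}
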